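\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{Harnack inequality on the ends of manifolds\\ with decaying negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a complete non-compact manifold of dimension $n\ge3$ with $\Ric\ge-\beta(r)$ and $\int^\infty r^{n-1}\beta(r)\,dr<\infty$ is a connected sum of finitely many manifolds satisfying volume doubling and the Poincar\'e inequality. Nothing is assumed about volume, topology or parabolicity. If there is one end, the Li--Yau heat kernel estimates hold, and the Riesz transform is bounded on $L^p$ for all $1<p<\infty$ unless the volume growth is exactly quadratic. We also show that relative connectedness of annuli can fail even when $\Ric\ge0$. The main tools are a volume estimate for a pair of distance functions and a non-linear resolvent that feels negative curvature only through its $L^1$ norm.
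\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a complete non-compact Riemannian manifold of dimension $n$, with distance $d$, ball volumes $V(x,r)$ and heat kernel $p(t,x,y)$. Fix $o\in M$ and put $|x|=d(o,x)$. When $\Ric\ge0$, Li and Yau \cite{LY} proved that
\begin{equation}\label{LY}
p(t,x,y)\asymp\frac{C}{V(x,\sqrt t)}\exp\Big(-b\frac{d^2(x,y)}{t}\Big).
\end{equation}
Negative curvature on a compact set can destroy this estimate, as $\mathbb R^n\#\mathbb R^n$ shows. Grigor'yan and Saloff-Coste \cite{GS09}, later joined by Ishiwata \cite{GIS}, estimated the heat kernel and the Poincar\'e constant of such connected sums. Their standing hypothesis is that each end, taken alone, satisfies \eqref{LY}. To apply this theory to a given manifold one has to answer the following question: \emph{which lower bounds for the Ricci curvature near infinity force every end to satisfy \eqref{LY}?}

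Two classes are treated in \cite{GS05}, on the basis of volume estimates of Li and Tam \cite{LT95}. One consists of manifolds of asymptotically non-negative \emph{sectional} curvature. The other consists of manifolds with $\Ric\ge0$ outside a compact set and finite first Betti number; a bound for this Betti number has recently been obtained in \cite{Betti}. When the Ricci curvature is negative on an unbounded set, the results known to us need extra hypotheses: volume comparison and connectedness of annuli in \cite{Car}, doubling and a Gaussian upper bound in \cite{CDS}, volume comparison in \cite{IRV}, or global smallness of the negative part in \cite{CMT}.

Li and Tam \cite{LT92} showed that $M$ has finitely many ends if
\begin{equation}\label{LT}
\Ric_x\ge-\beta(|x|),\qquad\int_0^\infty r^{n-1}\beta(r)\,dr<\infty,
\end{equation}
with $\beta$ non-increasing. Our main result (Theorem \ref{main}) is that, for $n\ge3$, condition \eqref{LT} \emph{alone} implies \eqref{LY} on every end. For example, any one-ended manifold with
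\[
\Ric_x\ge-C(1+|x|)^{-n-\varepsilon}
\]
satisfies \eqref{LY} and the parabolic Harnack inequality, however large $C$ is. Its Riesz transform is bounded on all $L^p$, $1<p<\infty$, unless $V(o,r)\simeq r^2$, and this exception is necessary (Theorem \ref{riesz}).

The treatment in \cite{GS05} passes through the condition (RCA) of relatively connected annuli; see \cite[Proposition 7.10]{GS05}. We show that (RCA) can fail on a simply connected one-ended manifold with $\Ric\ge0$ (Theorem \ref{example}). So a different argument is needed even when the negative curvature has compact support. We use an alternative: either geodesics between distant points of an end avoid the negative curvature, or the end has at least quadratic volume growth and does satisfy (RCA).

\smallskip
\textsc{Notation.} We write $f\lesssim g$ if $f\le Cg$, and $f\simeq g$ if also $g\lesssim f$. In \eqref{LY}, $\asymp$ stands for an upper and a lower bound with different constants. Constants may depend on $M$. Integrals are taken with respect to the reference measure $\mu$, and $f_A=\fint_Af$ is the mean of $f$ over $A$. All geodesics are minimizing and have unit speed.

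\section{Main results}

\subsection{Nice manifolds}

We work with connected, complete, non-compact weighted manifolds $(M,\mu)$, where $d\mu=e^{-\varphi}d\mathrm{vol}$. The operators $\dv$ and $\Delta=\dv\nabla$ refer to $\mu$. Consider the conditions, required for all balls $B=B(x,r)$ and some $\kappa\ge1$,
\begin{align*}
&V(x,2r)\le CV(x,r),\tag{VD}\\
&\int_B|f-f_B|^q\le Cr^q\int_{\kappa B}|\nabla f|^q.\tag{PI$_q$}
\end{align*}
As in \cite{GIS}, $M$ is called \emph{nice} if it satisfies (VD) and (PI$_2$). By \cite{G,SC}, this is equivalent to \eqref{LY} and to the parabolic Harnack inequality. Under (VD), (PI$_1$) implies (PI$_2$) \cite{HK}. Condition (RCA) means that, for some $A>1$ and all large $r$, any two points with $|x|=|y|=r$ can be joined by a path in $B(o,Ar)\setminus B(o,r/A)$.

\subsection{Structure of the ends}

Put $\Ric_\infty=\Ric+\nabla^2\varphi$ and $\Ric_N=\Ric_\infty-(N-n)^{-1}d\varphi\otimes d\varphi$. Let $\Ric_-$ be the negative part of the lowest eigenvalue of $\Ric$.

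\begin{definition}
A manifold $M$ without boundary is \emph{admissible} if one of the following holds.
\begin{itemize}
\item[(A)] $\Ric_N\ge0$ outside a compact set, for some $N\in(n,\infty)$.
\item[(B)] $\varphi=0$, $n\ge3$, and there are $\lambda>n-2$ and a smooth function $\phi\simeq1$ such that $\Delta\phi+\lambda\Ric_-\phi\le0$ outside a compact set.
\item[(C)] $\varphi=0$, $n\ge3$, and \eqref{LT} holds with a continuous $\beta\ge0$.
\end{itemize}
\end{definition}

The cross-section of an end need not bound a compact manifold. We therefore allow the summands of a connected sum to have compact boundary, with the Neumann condition.

\begin{theorem}[All ends are nice]\label{main}
An admissible manifold $M$ has finitely many ends. Any complete connected weighted manifold that coincides with an end of $M$ outside a compact set satisfies {\rm(VD)} and {\rm(PI$_1$)}. In particular,
\[
M=M_1\#\cdots\#M_k
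\]
with nice one-ended summands. If $k=1$, then $M$ itself satisfies \eqref{LY} and the parabolic Harnack inequality.
\end{theorem}

The geometric core of the proof is the following substitute for the splitting theorem. Under (A), we choose the unit of length so that $\Ric_N\ge0$ outside $K=\overline B(o,1)$ and $M\setminus K$ has the maximal number of unbounded components. These components are called the ends.

\begin{theorem}\label{alt}
Let $E$ be an end of a manifold satisfying {\rm(A)}. Then at least one of the following holds.
\begin{itemize}
\item[\rm(I)] For some $r_0$, no geodesic between points of $E\setminus B(o,r_0)$ meets $K$.
\item[\rm(II)] $E$ satisfies {\rm(RCA)} and
\[
\frac{\mu(E\cap B(o,R))}{\mu(E\cap B(o,r))}\gtrsim\Big(\frac Rr\Big)^2\qquad(R\ge r\gg1).
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{example}
There is a complete metric on $\mathbb R^3\times\mathbb S^2$ with $\Ric\ge0$ for which {\rm(RCA)} fails.
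\end{theorem}

\subsection{Poincar\'e constant and heat kernel}

Let $V_i(r)$ be the volume of the ball $B_i(r)\subset M_i$ centered at a fixed point $o_i$, and put $h_i(r)=1+\int_1^r s\,ds/V_i(s)$ for $r\ge1$. Let $\Lambda(U,U')$ be the best constant in $\int_U|f-f_U|^2\le\Lambda\int_{U'}|\nabla f|^2$.

\begin{corollary}\label{PC}
Let $M$ be admissible, with $k\ge2$ ends. For any large enough $\kappa$ and all $r\gg1$,
\[
\Lambda(B(o,r),B(o,\kappa r))\simeq\max_{i\ne j}\ \min\{V_i(r),V_j(r)\}\,\big(h_i(r)+h_j(r)\big).
\]
\end{corollary}

If all ends are non-parabolic, then $h_i\simeq1$ and the right-hand side is comparable to the second largest volume, as in \cite{GIS}. In that case Theorem \ref{main} also verifies the hypotheses of the two-sided heat kernel estimates of \cite{GS09}; in particular, $p(t,o,o)\simeq1/\min_iV_i(\sqrt t)$. For several ends, some of them parabolic, the heat kernel theorems of \cite{GS09,GIS} have further hypotheses, which we do not remove here.

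\subsection{Riesz transform}

\begin{theorem}\label{riesz}
Let $M$ be admissible with one end, and suppose that $V(o,r)\simeq r^2$ does not hold on $[1,\infty)$. Then $\nabla(-\Delta)^{-1/2}$ is bounded on $L^p$ for all $1<p<\infty$, and any harmonic function of growth $O(|x|^\alpha)$ with $\alpha<1$ is constant.
\end{theorem}

For $\Ric\ge0$ the boundedness is Bakry's theorem \cite{Ba}. Theorem \ref{riesz} allows parabolic manifolds and oscillating volume functions; compare \cite{Car,CDS}.

\subsection{Structure of the paper}

Section \ref{sec:ex} contains the examples. Section \ref{sec:end} collects facts valid on every end. In Section \ref{sec:line}, the main part, we prove Theorem \ref{alt}. Theorem \ref{main} and Corollary \ref{PC} follow in Section \ref{sec:PI}, and Theorem \ref{riesz} in Section \ref{sec:grad}. The Appendix reduces (B) and (C) to (A).

\section{Model manifolds and examples}\label{sec:ex}

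\begin{example}
Give $\mathbb C$ a smooth conformal metric equal to $|z|^{2\gamma-2}|dz|^2$ for $|z|\ge1$, where $\gamma>1$, and multiply by a flat torus. This manifold is flat outside a compact set and $V(o,r)\simeq r^2$. The function $\operatorname{Re}z$ is harmonic and grows like $|x|^{1/\gamma}$. It violates \eqref{RH} below for $p>2\gamma/(\gamma-1)$. Hence both conclusions of Theorem \ref{riesz} fail.
\end{example}

For Theorem \ref{example} we use a small sphere factor to widen a cone, an idea familiar from \cite{KW,HNW}. Call a metric on $\mathbb R^3\times\mathbb S^2$ \emph{conical of slope} $\eta\in(0,1)$ if $\Ric\ge0$ and, outside a compact set, it equals
\begin{equation}\label{warp}
dr^2+a(r)^2g_{\mathbb S^2}+b(r)^2g_{\mathbb S^2}
\end{equation}
with $a'=\eta$ and $b$ constant.

\begin{lemma}\label{slope}
A conical metric of slope $\eta$ can be changed, outside any given compact set, into a conical metric of any slope $\eta'\in(0,1)$.
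\end{lemma}

\begin{proof}
Put $\psi=a'$, $B=ab'/b$, $S=\psi+B$, and let a dot denote $d/d\tau$, where $d\tau=dr/a$. The three Ricci eigenvalues of \eqref{warp}, multiplied by $a^2$, are
\[
2B(\psi-B)-2\dot S,\qquad1-S^2+B^2-\dot\psi,\qquad(a/b)^2-\dot B-\psi B-2B^2.
\]
Conversely, a path $(S(\tau),B(\tau))$ determines a metric through $\dot a=\psi a$, $\dot b=Bb$. Fix $0<B_0<\frac12\min(\eta,\eta')$ and move smoothly along the three segments
\[
(\eta,0)\to(\eta,B_0)\to(\eta',B_0)\to(\eta',0).
\]
On the first and third segments $\dot S=0$ and $0\le B<\psi$. On the second, $B(\psi-B)$ has a positive lower bound. Also $S\le\max(\eta,\eta')<1$. So the first two eigenvalues are non-negative if we move slowly. Since $a/b$ increases, the third is positive if we start where $a/b\ge2$ and keep $|\dot B|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Fix a small $\theta>0$. Let $P$ be $\mathbb R^3$ with a model metric $dt^2+a(t)^2g_{\mathbb S^2}$, $t\ge t_-$, where $a$ is concave, strictly increasing, affine for large $t$, and equal to $\cos t$ on $[-2\theta,-\theta]$. As $a'\le2\theta$ on this interval, we can arrange that $t_-<-1/(10\theta)$.

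The manifold $P$ contains a ball of radius $\theta/2$ of the unit sphere $\mathbb S^3$. In polar coordinates about its center the warping function is $\sin r$. Keep it for $r\ge\theta/4$, and continue it backwards until it vanishes, cutting off its second derivative so that it is affine for $r\le\theta/8$. We obtain a space $P'$ with one conical point $p'$, of some slope $\eta'<1$, and with non-negative curvature elsewhere. The sphere $\{t=0\}$ lies within distance $4$ of $p'$. It separates $P'$, and both sides contain points at distance $1/(20\theta)$ from $p'$.

Take any conical metric and change its slope to $\eta'$ by Lemma \ref{slope}; let $c$ be the final value of $b$. For large $\rho$, a large compact part of this manifold can replace a neighborhood of $\{p'\}\times\mathbb S^2$ in $\rho P'\times\mathbb S^2(c)$, since the two metrics agree on the overlap. The result is again conical. It contains two points at distance $\rho/(30\theta)$ from $o$ such that every path between them meets $B(o,5\rho)$.

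Repeat this with $\theta_j\to0$, leaving the metric unchanged on larger and larger balls. The limit is a complete metric with $\Ric\ge0$ on an increasing union of $3$-balls times $\mathbb S^2$, and it violates (RCA).
\end{proof}

\section{Geometry of an end}\label{sec:end}

From now on we assume (A), with $\Ric_N\ge0$ outside $K=\overline B(o,1)$.

\subsection{Known results}

We say that $x$ \emph{sees} $y$ if no geodesic from $x$ to $y$ meets $K$. This holds if $d(x,y)<|x|+|y|-2$. The comparison estimate for the density of $\mu$ in polar coordinates involves the curvature along one geodesic only \cite{Lo}. It gives the following three facts.

If $x$ sees every point of $A\subset B(x,R)$ and $r\le R$, then
\begin{equation}\label{BG}
\mu(A)\le(R/r)^NV(x,r).
\end{equation}
In any ball centered at $x$ that misses $K$, we have in the weak sense
\begin{equation}\label{Lap}
\Delta d(x,\cdot)\le N/d(x,\cdot).
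\end{equation}
Finally, suppose that each point of $A_1$ sees each point of $A_2$, and that the geodesics $\gamma_{xy}$ between them lie in $W$ and have length at most $D$. Then the segment inequality of \cite{CC} holds: for $g\ge0$,
\begin{equation}\label{seg}
\fint_{A_1}\fint_{A_2}\Big(\int_{\gamma_{xy}}g\,ds\Big)\le2^ND\Big(\frac1{\mu(A_1)}+\frac1{\mu(A_2)}\Big)\int_Wg.
\end{equation}

Call $B(x,r)$ \emph{remote} if $|x|\ge4$ and $r\le|x|/4$. By \eqref{BG} and \eqref{seg}, remote balls satisfy (VD), and (PI$_1$) with $\kappa=2$. For $m(x)=V(x,|x|/4)$ we have
\begin{equation}\label{slow}
m(x)\simeq m(y)\quad\text{if }|x|,|y|\ge4,\ d(x,y)\le|x|/8.
\end{equation}
Suppose that $f$ is $2$-Lipschitz on a remote ball $B=B(z,\rho)$, and that $|f(z)-f(z')|\ge\rho/2$ for some $z'$ with $d(z,z')\le\rho/2$. Comparing the balls of radius $\rho/16$ about $z$ and $z'$, we get
\begin{equation}\label{osc}
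\inf_{\xi\in\mathbb R}\fint_B|f-\xi|\gtrsim\rho.
\end{equation}

The next lemma and its proof are due to Liu \cite{Liu}; see also \cite{Cai}. We repeat the argument in the weighted setting.

\begin{lemma}\label{cover}
For $1\le s\le R$, the ball $B(o,R)$ can be covered by $C(R/s)^N$ balls of radius $4s$.
\end{lemma}

\begin{proof}
Cover $\{|x|=3\}$ by closed sets $Z_1,\dots,Z_l$ of diameter at most $1$. Let $\Sigma_a$ be the set of points joined to $o$ by a geodesic that crosses this sphere in $Z_a$. For $x,y\in\Sigma_a$ we have $d(x,y)\le|x|+|y|-5$, so $x$ sees $y$.

Take a maximal $2s$-separated set $\{x_i\}$ in $B(o,R)\setminus B(o,4s)$ and put $B_i=B(x_i,s)$. For each $i$ choose $a$ with $\mu(B_i\cap\Sigma_a)\ge\mu(B_i)/l$. Applying \eqref{BG} at a point of $B_i\cap\Sigma_a$, and then at $x_i$, we obtain
\[
\mu(\Sigma_a\cap B(o,2R))\le(4R/s)^N\mu(2B_i)\le l(8R/s)^N\mu(B_i\cap\Sigma_a).
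\]
The $B_i$ are disjoint, so there are at most $l^2(8R/s)^N$ of them.
\end{proof}

Different unbounded components of $\{|x|>R\}$ contain points of $\{|x|=2R\}$ at mutual distance at least $2R$. By Lemma \ref{cover} their number is bounded. So $M$ has finitely many ends, and we may normalize $K$ as in Theorem \ref{alt}.

\subsection{Preliminary estimates}

Fix an end $E$. For $r\ge1$ let $E(r)$ be the unique unbounded component of $E\cap\{|x|>r\}$, and put
\[
E(r,R)=E(r)\cap B(o,R),\qquad v(r)=\mu(E(r,2r)).
\]
The set $E\setminus E(r)$ is bounded, since only finitely many components of $\{|x|>r\}$ reach $\{|x|=r+1\}$.

Connectedness statements like the next one go back to \cite{AG,LT95}. We replace the hypothesis on the Betti number by the standard link between compactly supported cohomology and $L^2$ harmonic forms \cite{An}.

\begin{lemma}\label{conn}
There is $r_1$ such that $E(r,R)$ is connected for all $R>r\ge r_1$.
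\end{lemma}

\begin{proof}
Suppose that $E(r,R)$ has two components $W_1,W_2$. Fix $r<r'<R'<R$. Following geodesics towards $o$, we find $x_i\in W_i$ with $|x_i|<r'$. Take a smooth function $F$ on $E(r)$ that vanishes on $W_1\cap\{|x|\le r'\}$ and equals $1$ outside $W_1\cap\{|x|\le R'\}$. Then $dF$ extends by zero to a closed form $\omega$ on $M$, with compact support in $\{|x|\ge r'\}$. Its integral equals $1$ over a loop that goes from $o$ to $x_1$ along a geodesic, then to $x_2$ inside $E(r)$, and back along a geodesic.

If this happens for arbitrarily large $r$, we get forms $\omega_j$ and loops $c_j$ with $\int_{c_j}\omega_j=1$ and $\int_{c_j}\omega_i=0$ for $i>j$. Project $\omega_j$ onto the orthogonal complement of $dC_c^\infty$ in $L^2(\mu)$. An $L^2$ limit of exact forms is exact, by the local Poincar\'e inequality, so the periods do not change. Hence the space $\mathcal H$ of closed, divergence-free $L^2$ one-forms is infinite-dimensional.

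On the other hand, each $\alpha\in\mathcal H$ satisfies $\frac12\Delta|\alpha|^2=|\nabla\alpha|^2+\Ric_\infty(\alpha,\alpha)$. Integration against cut-off functions gives $\int_M|\nabla\alpha|^2\le C\int_D|\alpha|^2$, where $D\supset K$ is a smooth bounded domain. Thus restriction to $D$ is injective on $\mathcal H$, and Rellich's theorem gives $\dim\mathcal H<\infty$.
\end{proof}

Take $r_1$ large, and let $r\ge r_1$ and $A\ge2$. By Lemmas \ref{cover} and \ref{conn},
\begin{equation}\label{chain}
\begin{gathered}
\text{any two points of $E(r,Ar)$ are joined by a chain of at most $C(A)$}\\
\text{points of $E(r,Ar)$, with steps of length at most $r/50$.}
\end{gathered}
\end{equation}
The set $E(r,2r)$ contains a ball of radius $r/4$. Together with \eqref{slow} this gives, with constants depending on $A$,
\begin{equation}\label{comp}
m(x)\simeq\mu(E(r,Ar))\simeq v(r')\simeq v(r)\quad\text{for }x\in E(r,Ar),\ r\le r'\le Ar.
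\end{equation}

These estimates say nothing about the \emph{bounded} components of $\{|x|>r\}$. As in Section \ref{sec:ex}, such components may extend to distances much larger than $r$. They are the main difficulty.

\section{Ends that contain a line}\label{sec:line}

\subsection{Lower bound on the volume}

\begin{lemma}\label{two}
Let $|x_1|=|x_2|=L$, $D=d(x_1,x_2)\ge\delta L$ and $4\le s\le T\le D/4$. Suppose that geodesics $\gamma_i$ from $o$ to $x_i$ satisfy $d(\gamma_1(s),\gamma_2(s))\le s/1000$. Then
\[
\frac{m(\gamma_1(s))}{s^2}\le C(\delta)\frac{\mu(\Omega)}{LT},\qquad\Omega=B(x_1,L+T)\cap B(x_2,L-1).
\]
\end{lemma}

\begin{proof}
Put $d_i=d(x_i,\cdot)$, $p=d_1+d_2\ge D$ and $q=d_1-d_2$. Almost everywhere,
\begin{equation}\label{orth}
\nabla p\cdot\nabla q=0,\qquad|\nabla p|^2+|\nabla q|^2=4.
\end{equation}
Let $z=\gamma_1(s)$, $\rho=s/100$, $B=B(z,2\rho)$, $p_0=2L-s$ and $H=4N/D$. We have $d_1(z)=L-s$ and $0\le d_2(z)-(L-s)\le\rho/10$. Hence $|q|<s/20$ and $0<p_0-p<2s$ on $B$. At $z'=\gamma_1(s-\rho/2)$ we have $p(z')\ge2L-2s+\rho\ge p(z)+\rho/2$. So \eqref{osc} and (PI$_1$) give
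\begin{equation}\label{two1}
m(z)\lesssim\int_B|\nabla p|^2.
\end{equation}

Let $0\le\chi\le1$ be a Lipschitz function equal to $1$ on $[-s/20,s/20]$ and to $0$ outside $[-s/10,s/10]$. Put
\[
F(p)=\min\{(p_0-p)_+,2s\}\,e^{H(p_0-p)/2}.
\]
On the support of $\chi(q)F(p)$ we have $D/4\le d_i<L-1$, so $\Delta p\le2H$ there by \eqref{Lap}. Using \eqref{orth}, we get
\[
-\int\chi(q)F'(p)|\nabla p|^2\le\frac H2\int\chi(q)F(p)\big(|\nabla p|^2+|\nabla q|^2\big).
\]
Since $-F'\ge\frac H2F+1_{\{0<p_0-p<2s\}}$ and $F\le C(\delta)s$, it follows that
\begin{equation}\label{two2}
\int_B|\nabla p|^2\le C(\delta)\frac sL\int_{\{p<p_0\}}\chi(q)|\nabla q|^2.
\end{equation}

Next let $G(q)=\int_{-\infty}^q\chi$ for $q\le T$. Let $G$ decrease linearly to $0$ on $[T,2T]$ and vanish afterwards. Then $0\le G\le s/5$. Put $F_\varepsilon(p)=\min\{1,(p_0-p)_+/\varepsilon\}$. The support of $G(q)F_\varepsilon(p)$ lies in $\Omega\cap\{d_2\ge D/4\}$, where $\Delta d_2\le H$. As $2d_2=p-q$, we obtain
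\[
\int\big(G'F_\varepsilon|\nabla q|^2-GF_\varepsilon'|\nabla p|^2\big)\le2H\int GF_\varepsilon.
\]
Since $F_\varepsilon'\le0$, the term with $|\nabla p|^2$ can be dropped. Letting $\varepsilon\to0$, we find
\begin{equation}\label{two3}
\int_{\{p<p_0\}}\chi(q)|\nabla q|^2\le C\frac sT\,\mu(\Omega).
\end{equation}
Now combine \eqref{two1}, \eqref{two2} and \eqref{two3}.
\end{proof}

\begin{proposition}\label{quad}
If {\rm(I)} fails, then $v(R)\gtrsim(R/r)^2v(r)$ for $R\ge r\ge r_1$.
\end{proposition}

\begin{proof}
There are geodesics through $K$ whose endpoints tend to infinity in $E$. They subconverge to a line $\ell$ with $\ell(0)\in K$ and $\ell(t)\in E$ for $|t|>2$.

By Lemma \ref{cover}, the sphere $\{|x|=r\}$ is covered by fewer than $l$ sets of diameter at most $r/1000$, with $l$ independent of $r$. By \eqref{comp} we may assume that $r\ge2r_1$ and $R\ge8lr$. The connected set $E(R,R+4)$ contains the points $\ell(\pm(R+2))$, which are more than $2R$ apart. So it contains points $y_1,\dots,y_l$ with $d(y_i,\ell(R+2))=iR/l$. Let $\gamma_i$ be a geodesic from $o$ to $y_i$ and put $x_i=\gamma_i(R)$. Then $d(x_i,x_j)\ge R/l-8\ge R/(2l)$ for $i\ne j$.

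Two of the points $\gamma_i(r)$, say the first two, are within $r/1000$ of each other. Apply Lemma \ref{two} with $L=R$, $s=r$ and $T=R/(8l)$. By \eqref{comp}, $m(\gamma_1(r))\simeq v(r)$. By \eqref{BG} and \eqref{comp}, $\mu(\Omega)\le V(x_2,R-1)\le4^Nm(x_2)\simeq v(R)$.
\end{proof}

For related lower bounds on volume growth when $\Ric\ge0$ everywhere, see \cite{Ye,Vol}.

\subsection{A non-linear resolvent}

When $\Ric_\infty\ge0$, the resolvent $(1-\Delta)^{-1}$ does not increase Lipschitz constants. If we truncate the flux, this remains true up to an error controlled by the $L^1$ norm of the negative curvature.

Given $Q\ge1$ and $\varepsilon\in(0,1)$, choose a smooth function $a$ on $[0,\infty)$ with
\[
a(t)=t\ \text{ for }t\le Q,\qquad\varepsilon\le a'\le1,\qquad a(t)\le2Q+\varepsilon t.
\]
Put $\cA(\xi)=a(|\xi|)\xi/|\xi|$. Its differential $D\cA$ is symmetric, with eigenvalues in $[\varepsilon,1]$.

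\begin{lemma}\label{res}
Let $\Ric_\infty\ge-\varrho$, where $\varrho\ge0$ is bounded with compact support, and let $\varepsilon\sup\varrho\le1/2$. Let $f$ be smooth and constant outside a compact set, with $|\nabla f|\le1$. Then there is a smooth solution of
\[
u-\dv\cA(\nabla u)=f,\qquad\inf f\le u\le\sup f,
\]
such that
\[
\int_M(|\nabla u|-1)_+\le6Q\int_M\varrho.
\]
\end{lemma}

\begin{proof}
Let $\Phi(t)=\int_0^ta$, and minimize $\int\big(\Phi(|\nabla u|)+\frac12(u-f)^2\big)$ over $f+W^{1,2}(M)$. Truncation gives the bounds on the minimizer $u$. The integrand is smooth and uniformly convex in $\nabla u$, with bounded Hessian, so $u$ is smooth \cite{Giu}.

Put $w=|\nabla u|\in L^2$, $X=\cA(\nabla u)$, $A=D\cA(\nabla u)$ and $H=\nabla^2u$. Where $w>0$, put $\nu=\nabla u/w$ and $P=I-\nu\otimes\nu$. Commuting derivatives gives
\[
\dv(\nabla_\nu X)=\nu\cdot\nabla\dv X+\operatorname{tr}(\nabla X\circ\nabla\nu)+\Ric_\infty(X,\nu).
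\]
Here $\nabla X=AH$, $\nabla\nu=PH/w$ and $\nabla_\nu X=A\nabla w$. The trace is non-negative because $A\ge0$ and $HPH\ge0$. Since $\dv X=u-f$, we get
\[
\dv(A\nabla w)\ge w-1-a(w)\varrho.
\]
Multiply by $\zeta^2b(w)$, where $\zeta$ is a cut-off function, $\tau>0$ and $b(w)=(w-1)_+/((w-1)_++\tau)$. For $w>1$ we have $b^2/b'\le w^2/\tau$. Integration by parts and the Cauchy--Schwarz inequality give
\[
\int\zeta^2b(w)\big(w-1-a(w)\varrho\big)\le\frac1\tau\int w^2|\nabla\zeta|^2.
\]
Let $\zeta\uparrow1$ with $\sup|\nabla\zeta|\to0$, and then let $\tau\to0$. We obtain
\[
\int(w-1)_+\le\int a(w)\varrho\le(2Q+1)\int\varrho+\frac12\int(w-1)_+.
\]
The last integral is finite because $(w-1)_+\le w^2$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{alt}}

\begin{proposition}\label{nofinger}
If {\rm(I)} fails, then there is $A_0>1$ such that $x\in E(|x|/A_0)$ for all $x\in E$ with $|x|\ge A_0^2$.
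\end{proposition}

\begin{proof}
Otherwise there are $x_j\in E$ with $L_j=|x_j|\ge j^2$ and $x_j\notin E(L_j/j)$. Let $r_j$ be the power of $2$ for which
\[
x_j\in E(r_j/2)\setminus E(r_j).
\]
Then $L_j/r_j\to\infty$. Also $r_j\to\infty$, since each set $E\setminus E(r)$ is bounded.

\smallskip
\textbf{Step 1: $v(r_j)/r_j^2\to\infty$.}
Along a subsequence, geodesics from $o$ to $x_j$ converge to a ray $\gamma$. Since $\gamma(L_j)\in E(r_j)$, we have $d(x_j,\gamma(L_j))\ge2L_j-2r_j\ge L_j$. For large $j$, Lemma \ref{two} applies to the pair $x_j$, $\gamma(L_j)$ with $s=4$ and $T=r_j$. It gives
\[
\mu(\Omega)\gtrsim L_jr_j,\qquad\Omega=B(x_j,L_j+r_j)\cap B(\gamma(L_j),L_j-1).
\]
Let $y\in\Omega$. If $|y|>r_j$, then $\overline B(o,r_j)$ separates $y$ from one of the two centers, and the distance to that center is at least $L_j+|y|-2r_j$. Hence $|y|<3r_j$. Moreover, any point $z$ on a geodesic from $\gamma(L_j)$ to $y$ satisfies $(L_j-|z|)+(|y|-|z|)<L_j$, that is, $|z|>|y|/2$. So $y\in E(|y|/2)$ if $|y|\ge2$.

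Thus $\Omega$ is covered by $B(o,4r_1)$ and the sets $E(t,4t)$ with dyadic $t\in[r_1,2r_j]$. By \eqref{comp} and Proposition \ref{quad}, $\mu(\Omega)\lesssim v(r_j)$. Therefore $v(r_j)/r_j^2\gtrsim L_j/r_j\to\infty$.

\smallskip
\textbf{Step 2: Rescaling.}
Divide distances by $r_j$ and the measure by $v(r_j)$, keeping the same notation. Now $v(1)=1$, and $K$ has radius $1/r_j$. The estimates of Section \ref{sec:end} and Proposition \ref{quad} hold, with the same constants, above any fixed scale once $j$ is large. We have $\Ric_\infty\ge-\varrho$ with $\varrho=Cr_j^21_K$, and $\int\varrho\to0$ by Step 1.

We shall choose a large $R$, then a large $L\ge4R$, and then $j$. Constants do not depend on these parameters unless indicated, and $o(1)$ refers to $j\to\infty$.

Let $x$ be the point with $|x|=L$ on a geodesic from $o$ to $x_j$. Then $x\in E(1/2)\setminus E(1)$. Write $d_x=d(x,\cdot)$. Choose a smooth $f$, constant outside a compact set, with
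\[
|\nabla f|\le1,\qquad|f-\min(d_x,2L)|\le1/L.
\]
Let $u$ be given by Lemma \ref{res} with $Q=1$. Put $w=|\nabla u|$ and $X=\cA(\nabla u)$, so that
\begin{equation}\label{small}
\dv X=u-f,\qquad|X|\le1+(w-1)_+,\qquad\int_M(w-1)_+=o(1).
\end{equation}

\smallskip
\textbf{Step 3: Upper bound for $u$ near $x$.}
Fix a smooth convex function $G_0$ on $[0,1/2]$ that is constant near $0$, equals $t$ on $[1/8,1/4]$, and has $G_0(1/2)\ge3$. Put $G(t)=LG_0(t/L)$, so that $G(t)\ge t$. By \eqref{Lap}, weakly in $B(x,L/2)$,
\[
\dv\cA(\nabla G(d_x))\le G''(d_x)+NG'(d_x)/d_x\le C/L.
\]
Hence $\bar u=G(d_x)+(C+1)/L$ satisfies $\bar u-\dv\cA(\nabla\bar u)\ge f$ in this ball, and $\bar u>3L\ge u$ on its boundary. Testing with $(u-\bar u)_+$ and using the monotonicity of $\cA$, we get $u\le\bar u$. Thus
\begin{equation}\label{barrier}
u\le d_x+C/L\quad\text{on }\{L/8\le d_x\le L/4\}.
\end{equation}

\smallskip
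\textbf{Step 4: Upper bound for $u$ on $E(1,4R)$.}
Put $\sigma=1/L$. Let $y\in E(1,4R)$ and let $c$ be a geodesic from $x$ to $y$. Since $c$ meets $\overline B(o,1)$,
\begin{equation}\label{dx}
L+|y|-2\le d_x(y)\le L+|y|\le2L.
\end{equation}
Both $x$ and $y$ belong to $E(\sigma)$. So if $c$ meets the sphere of radius $3\sigma/2$ about $o$, its first and last points on this sphere lie in $E(\sigma,2\sigma)$. In that case replace the part of $c$ between them by a chain \eqref{chain}. In either case we obtain points $z_0=c(L/5),z_1,\dots,z_l=y$ of $E(\sigma,4L)$ with $l\le l(L)$ and
\[
d(z_i,z_{i+1})\le\sigma/50,\qquad\sum_id(z_i,z_{i+1})\le d_x(y)-L/5+C/L.
\]
Put $\delta=\sigma/(50\,l(L))$ and $B_i=B(z_i,\delta)$. By \eqref{comp}, $\mu(B_i)\ge c(L)>0$. Since $w\le1+(w-1)_+$, the segment inequality \eqref{seg} and \eqref{small} give, uniformly in $y$,
\[
|u_{B_{i+1}}-u_{B_i}|\le d(z_i,z_{i+1})+2\delta+o(1),\qquad\fint_{B_l}|u-u_{B_l}|\le2\delta+o(1).
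\]
By \eqref{barrier}, $u_{B_0}\le L/5+C/L$. Adding these inequalities, we obtain
\[
\fint_{B(y,\delta)}(u-f)_+\le C/L+o(1).
\]
Let $y$ run over a maximal $\delta$-separated subset of $E(1,4R)$. The measures of the balls $B(y,\delta)$ add up to at most $2^N\mu(E(1/2,5R))\le C(R)$. Hence, for $L$ large and then $j$ large,
\begin{equation}\label{ones}
\int_{E(1,4R)}(u-f)_+\le1,\qquad\int_M(w-1)_+\le1.
\end{equation}

\smallskip
\textbf{Step 5: The flux of $X$.}
By \eqref{ones}, $X$ has almost no sources in $E(1,4R)$. We show that this is incompatible with quadratic growth.

Among the balls $B(y,R/100)$ with $y\in E(1)$ and $|y|=R/2$, let $B_*$ have the largest measure, say $m_*$. Proposition \ref{quad} gives $m_*\gtrsim R^2$. Consider any $B=B(y,R/100)$ with $y\in E(1)$ and $R/2\le|y|\le3R$. Applying \eqref{slow} along a geodesic to $o$, we see that $\mu(2B)\lesssim m_*$. Let $\zeta$ be a cut-off function for $B$ in $2B$. By \eqref{small} and \eqref{ones},
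\begin{equation}\label{L1}
\int_B|u-f|\le2\int\zeta(u-f)_++\int X\cdot\nabla\zeta\lesssim\frac{m_*}R.
\end{equation}

Put $U=\min\{(u-L)_+,R\}$. Let $\eta(y)=\min\{|y|-1,\,1,\,(3-|y|/R)_+\}$ on $E(1)$, and $\eta=0$ elsewhere. Testing \eqref{small} with $\eta(R-U)$ gives
\begin{equation}\label{flux}
\int\eta\,X\cdot\nabla U=\int\eta(R-U)(u-f)+\int(R-U)\,X\cdot\nabla\eta.
\end{equation}
The first term on the right is at most $R$. In the second term, $E(1,2)$ contributes at most $2R$, since $v(1)=1$. By \eqref{dx}, $|f(y)-L-|y||\le3$ on $E(1,4R)$. Hence $R-U\le|u-f|$ on the remaining region $E(1)\cap\{2R\le|y|\le3R\}$. By \eqref{L1} and Lemma \ref{cover}, this region contributes at most $Cm_*/R^2+1$.

On $B_*$ we have $|U(y)-|y||\le|u-f|+3$, and the right-hand side has bounded mean by \eqref{L1}. Applying \eqref{osc} to the function $|y|$, we get $\inf_\xi\fint_{B_*}|U-\xi|\gtrsim R$ for large $R$. By (PI$_1$), $\fint_{2B_*}|\nabla U|\gtrsim1$. Since $X\cdot\nabla U\ge\min\{|\nabla U|,|\nabla U|^2\}$ and $\eta=1$ on $2B_*$, the left-hand side of \eqref{flux} is at least $cm_*$. Therefore
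\[
cm_*\le3R+1+Cm_*/R^2.
\]
For large $R$ this contradicts $m_*\gtrsim R^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alt}]
Suppose that (I) fails. For large $r$, Proposition \ref{nofinger} gives
\begin{equation}\label{ann}
E\cap\{r\le|x|<4r\}\subset E(r/A_0,4r).
\end{equation}
The set on the right is connected, which proves (RCA). By \eqref{comp} and Proposition \ref{quad}, summation over dyadic annuli gives
\begin{equation}\label{VE}
\mu(E\cap B(o,R))\simeq v(R)\simeq m(x)\qquad(x\in E,\ |x|=R\gg1).
\end{equation}
Now (II) follows from Proposition \ref{quad}.
\end{proof}

\section{Estimates of the Poincar\'e constant}\label{sec:PI}

\subsection{Proof of Theorem \ref{main}}

By the Appendix we may assume (A). Fix an end $E$ and a large dyadic $R_0$, and put $E_R=E\cap\{R_0\le|x|<R\}$. We claim that, for $R\ge2R_0$,
\begin{gather}
\mu(E_R)\lesssim m(x)\qquad(x\in E,\ |x|=R),\label{VC}\\
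\inf_\xi\int_{E_R}|f-\xi|\lesssim R\int_{E\cap B(o,CR)}|\nabla f|.\label{AP}
\end{gather}
If (I) holds, these are immediate from \eqref{BG} and \eqref{seg}, because a geodesic that starts in $E$ and misses $K$ stays in $E$.

If (I) fails, then \eqref{VC} follows from \eqref{VE}. Put $A_l=E\cap\{2^l\le|x|<2^{l+1}\}$ for $2^l\ge R_0$. By \eqref{ann}, \eqref{chain}, \eqref{comp} and (PI$_1$) on remote balls,
\[
\int_{A_l\cup A_{l+1}}|f-f_{A_l}|\lesssim2^lI_l,\qquad I_l=\int_{E\cap B(o,2^{l+3})}|\nabla f|.
\]
By \eqref{VE}, $\sum_{i\le l}\mu(A_i)\lesssim\mu(A_l)\simeq\mu(A_{l+1})$. Hence
\[
\sum_{i\le J}\int_{A_i}|f-f_{A_J}|\lesssim\sum_{i\le l\le J}\frac{\mu(A_i)}{\mu(A_l)}2^lI_l\lesssim2^JI_J,
\]
which is \eqref{AP}.

Now let $M'$ coincide with $E$ on $\{|x|\ge R_1\}$, where $R_1\ge R_0+1$, the rest of $M'$ being precompact. On the common part the two distances differ by a bounded amount. Let $D\subset M'$ be a smooth compact connected domain whose complement lies in $\{|x|>R_1+1\}$. Given $f$ on $M'$, apply \eqref{AP} to
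\[
\tilde f=\min\{(|x|-R_1)_+,1\}\,(f-f_D).
\]
The Poincar\'e inequality on $D$ bounds $\int|\nabla\tilde f|$ in terms of $\int|\nabla f|$. Since $\tilde f=0$ on $E_{R_1}$, the optimal $|\xi|$ is bounded by a multiple of the right-hand side of \eqref{AP}. This gives (PI$_1$) on all large balls of $M'$ centered at a fixed point $o'$. These balls are doubling, by \eqref{VC} and by \eqref{slow} applied along a ray.

It remains to pass to arbitrary balls, as in \cite[Section 4]{GS05}. Both (VD) and (PI$_1$) hold for remote balls far from $o'$, and by compactness for balls contained in a fixed bounded set. Any other ball $B(x,r)$ has $r\gg1$ and lies in $B(o',Cr)$. It contains a ball of radius $cr$ centered at a point of $E$ at distance $\simeq r$ from $o$. By \eqref{VC} its measure is comparable to that of $B(o',Cr)$. So it satisfies (VD) and (PI$_1$) as well.

For the summands $M_i$ we take the closures of the unbounded components of the complement of a large smooth compact domain. \qed

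\subsection{Proof of Corollary \ref{PC}}

Denote the right-hand side by $\Theta(r)$. It is a doubling function, and $\Theta(r)\gtrsim r^2$ because $V_ih_i\gtrsim r^2$. So we may take $r$ dyadic.

Put $\mathcal E=\int_{B(o,\kappa r)}|\nabla f|^2$ and $a_i(s)=f_{B_i(s)}$. Using (PI$_1$) on $M_i$ and summing over dyadic $s\in[1,2r]$, we get
\[
|a_i(2r)-a_i(1)|\lesssim\int g_i|\nabla f|,\qquad g_i=\sum_s\frac{s}{V_i(s)}1_{B_i(Cs)}.
\]
Here $\int g_i^2\lesssim\sum_{s\le s'}ss'/V_i(s')\lesssim h_i(r)$. The Poincar\'e inequality on a fixed compact domain gives $|a_i(1)-a_j(1)|^2\lesssim\mathcal E$. Hence
\[
|a_i(2r)-a_j(2r)|^2\lesssim(h_i(r)+h_j(r))\,\mathcal E.
\]
Choose $j$ with the largest $V_j(r)$. By (PI$_2$) on each $M_i$ and on the central part,
\[
\int_{B(o,r)}|f-a_j(2r)|^2\lesssim\Big(r^2+\sum_{i\ne j}V_i(r)\big(h_i(r)+h_j(r)\big)\Big)\mathcal E\lesssim\Theta(r)\,\mathcal E.
\]

For the lower bound, fix $s_0\ge1$ with $\partial M_i\subset B_i(s_0)$ for all $i$. Let $t$ be the distance to $o_i$ in $M_i$, truncated to $[s_0,r]$. Put $f_i=h_i(t)-h_i(s_0)$ on $M_i$, and $f_i=0$ elsewhere. Summation over dyadic annuli gives $\int|\nabla f_i|^2\lesssim h_i(r)$. Moreover, $f_i\simeq h_i(r)$ on $B_i(r/2)\setminus B_i(r/4)$, a set of measure $\simeq V_i(r)$. The test functions $f_i-f_j$ give $\Lambda\gtrsim\Theta(r)$. \qed

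\section{Gradient estimates}\label{sec:grad}

In this section $M$ satisfies (A) and has one end, so it is nice. We use the Cheng--Yau gradient estimate, in its weighted form \cite{Li}, on remote balls and on balls of bounded radius. By Bochner's formula, $|\nabla h|$ is subharmonic outside $K$ when $h$ is harmonic. Our aim is the following estimate: if $R\gg1$ and $h$ is harmonic with $|h|\le R$ in $B(o,4R)$, then for each $\epsilon>0$
\begin{equation}\label{grad}
|\nabla h(x)|\le C_\epsilon\Big(\frac R{1+|x|}\Big)^\epsilon\qquad(x\in B(o,R)).
\end{equation}

\subsection{The case when (I) holds}

We use the two-point maximum principle, as in \cite{IL,Cr}. We have $|\nabla h|\le C_1$ on $\{R/2\le|x|\le2R\}$. Put $\omega(t)=(2C_1+8)(t-t^2/(8R))$ and
\[
\Psi(x,y)=h(x)-h(y)-\omega(d(x,y)),\qquad|x|,|y|\le R.
\]
Then $\Psi\le0$ if $|x|=R$ or $|y|=R$. If $\Psi\le0$ everywhere, then $|\nabla h|\le C$ in $B(o,R)$.

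Otherwise $\Psi$ has a positive interior maximum at some $(x,y)$ with $x\ne y$. Let $c$ be a geodesic from $y$ to $x$. The first variation gives $\nabla h=\omega'\dot c$ at both endpoints, where $\omega'=\omega'(d(x,y))>0$. Add the second variations along $n-1$ parallel normal fields and the one that moves the endpoints apart. This gives
\[
0=\Delta h(x)-\Delta h(y)\le4\omega''-\omega'\int_c\Ric_\infty(\dot c,\dot c)\,ds.
\]
Since $\omega''<0$, the geodesic meets $K$. By (I), one endpoint lies in a fixed ball $B(o,r_2)\supset K$. Replacing $h$ by $-h$ if necessary, we may assume it is $x$. Maximality gives $h\le h(x)+Cd(x,\cdot)$. The local Harnack inequality and gradient estimate in $B(o,2r_2)$ then bound $|\nabla h|$ on $K$. By the maximum principle, $|\nabla h|\le C$ in $B(o,R)$. So \eqref{grad} holds, even with $\epsilon=0$.

\subsection{The case when (I) fails}

Assume also that $V(o,r)\not\simeq r^2$. Then (II) implies $V(o,r)/r^2\to\infty$.

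Let $r\gg1$ and $A\ge8A_0$. Let $h$ be harmonic in $B(o,2Ar)$, with
\begin{equation}\label{hyp}
|\nabla h|\le1\quad\text{on }\{r\le|x|\le Ar\}.
\end{equation}
By \eqref{ann} and \eqref{chain}, $h$ oscillates by at most $Cr$ on $\{|x|=2A_0r\}$. Subtract a constant, use the maximum principle inside this sphere, and integrate along geodesics outside it. We get
\begin{equation}\label{hb}
|h(x)|\le C\max(r,|x|)\quad\text{in }B(o,Ar),
\end{equation}
with $C$ independent of $A$.

\begin{lemma}\label{step}
There is $C_0$ with the following property. For each $\theta\in(0,1)$ there are $A$ and $r_3$ such that, for $r\ge r_3$, \eqref{hyp} implies $|\nabla h|\le C_0$ on $\{\theta r\le|x|\le r\}$.
\end{lemma}

\begin{proof}
Take a smooth cut-off function $\chi$ supported in $\{r<|x|<Ar\}$, equal to $1$ on $\{2r\le|x|\le Ar/2\}$, with $|\nabla\chi|\lesssim1/|x|$. By \eqref{hb}, after dividing $h$ by a fixed constant, $f=\chi h$ satisfies $|\nabla f|\le1$.

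We shall choose a small $\tau$, a large $S=A\tau$, a small $\sigma<\theta\tau/4$, and finally $r_3$. Multiply distances, $h$ and $f$ by $\tau/r$, and normalize $\mu$ so that $V(o,\tau)=1$. On $\{\sigma\le|x|\le S\}$ we have $|\nabla h|\le Q:=C\tau/\sigma$. Apply Lemma \ref{res} with this $Q$. Since $V(o,r)/r^2\to\infty$ in the original metric,
\begin{equation}\label{to0}
\int(|\nabla u|-1)_+\to0\quad\text{as }r\to\infty,
\end{equation}
uniformly in $h$.

Put $z=u-h$ and $Y=\cA(\nabla u)-\nabla h$. On $\{\sigma\le|x|\le S\}$ we have $\cA(\nabla h)=\nabla h$. As $0\le D\cA\le I$, we have there
\[
z-\dv Y=f-h,\qquad Y\cdot\nabla z\ge|Y|^2,\qquad|z|\le CS.
\]
Let $\eta$ be a function of $|x|$ supported in $[\sigma,S/2]$. Let it be $1$ on $[\theta\tau/2,S/4]$, affine in $\log|x|$ on $[\sigma,\theta\tau/2]$, and affine on $[S/4,S/2]$. Test the equation with $\eta^2e^{-|x|/2}z$. The term coming from the exponential weight is absorbed by the zero order term, and we obtain
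\begin{align*}
\int\eta^2e^{-|x|/2}|Y|^2&\le\int_{B(o,2\tau)}(f-h)^2+8\int z^2e^{-|x|/2}|\nabla\eta|^2\\
&\lesssim\tau^2+e^{-S/8}\Big(\frac S\tau\Big)^C+\frac{S^2}{\tau^2\log(\theta\tau/2\sigma)}.
\end{align*}
Here we used (VD) for the second term. For the third we used the bound $V(o,s)\lesssim(s/\tau)^2$, $\sigma\le s\le\tau$, from (II). Choosing $\tau,S,\sigma$ in this order makes the right-hand side as small as we like.

For $\theta\tau\le|x|\le\tau$, the ball $B=B(x,|x|/4)$ has $\mu(B)\ge c(\theta)$. Since $|\nabla h|\le|Y|+1+(|\nabla u|-1)_+$, the last estimate and \eqref{to0} give $\fint_B|\nabla h|\le2$ for large $r$. The mean value inequality for subharmonic functions now bounds $|\nabla h(x)|$ independently of $\theta$.
\end{proof}

Let $h$ be as in \eqref{grad}, and put $W(r)=\max\{|\nabla h(x)|:r\le|x|\le R\}$. We may assume $C_0\ge1$. Choose $\theta$ with $C_0\le\theta^{-\epsilon}$. By Lemma \ref{step}, $W(\theta r)\le\theta^{-\epsilon}W(r)$ for $r_3\le r\le R/A$. Also $W(R/A)\le CA$. Iteration gives $W(r)\le C_\epsilon(R/r)^\epsilon$ for $r\ge r_3$. In $B(o,r_3)$ we have $|\nabla h|\le C_\epsilon W(r_3)$, by \eqref{hb} and the local gradient estimate. This proves \eqref{grad}.

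\subsection{Proof of Theorem \ref{riesz}}

Let $h$ be harmonic in $B(x,\rho)$. Then
\begin{equation}\label{point}
|\nabla h(x)|\le\frac{C_\epsilon}\rho\Big(1+\frac\rho{1+|x|}\Big)^\epsilon\sup_{B(x,\rho)}|h|.
\end{equation}
Indeed, this follows from \eqref{grad} with $R=\rho/5$ if $\rho\gg1$ and $|x|<\rho/5$, and from the Cheng--Yau estimate otherwise. Estimate \eqref{point} is unaffected by the change of metric and measure in the Appendix, so it holds for every $M$ as in the theorem. Letting $\rho\to\infty$ with $\epsilon<1-\alpha$ gives the Liouville statement.

On a nice manifold, the Riesz transform is bounded on $L^p$ for $1<p\le2$ \cite{CD}. For $p>2$, by \cite{CJKS}, it is bounded if and only if
\begin{equation}\label{RH}
\Big(\fint_B|\nabla h|^p\Big)^{1/p}\le\frac Cr\fint_{2B}|h|
\end{equation}
for all balls $B$ of radius $r$ and all $h$ harmonic in $2B$. The mean value inequality gives $\sup_{\frac32B}|h|\lesssim\fint_{2B}|h|$. For small $\epsilon$, doubling and reverse doubling give $\fint_B(1+r/(1+|x|))^{\epsilon p}\le C$. So \eqref{RH} follows from \eqref{point} with $\rho=r/2$. \qed

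\section{Appendix: Reduction to weighted manifolds}

We show that under (B) or (C) the metric and the measure can be multiplied by a factor $\simeq1$ so that (A) holds and the harmonic functions do not change. Such a change preserves (VD) and (PI$_1$).

Assume (B). We use the time change of Carron, Mondello and Tewodrose \cite{CMT}. Put $\psi=\lambda^{-1}\log\phi$, $\tilde g=e^{2\psi}g$ and $\tilde\mu=e^{2\psi}\mathrm{vol}_g$. The new Laplacian is $e^{-2\psi}\Delta$. Define $N>n$ by $\lambda=n-2+(n-2)^2/(N-n)$. The formulas for a conformal change give
\[
\widetilde{\Ric}_N=\Ric-(\Delta\psi)g-\lambda\,d\psi\otimes d\psi\ge\Ric-\frac{\Delta\phi}{\lambda\phi}\,g,
\]
which is non-negative outside a compact set.

It remains to show that (C) implies (B), with any $\lambda>n-2$. Let $J''=\beta J/(n-1)$, $J(0)=0$, $J'(0)=1$. Then $\Delta|x|\le(n-1)J'/J$ weakly. Also $J(r)\simeq r$, since $\int_0^\infty r\beta\,dr<\infty$. Put $\tilde\beta=\beta+e^{-r}$ and
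\[
\Phi(r)=\int_R^rJ(t)^{1-n}\int_t^\infty J(s)^{n-1}\tilde\beta(s)\,ds\,dt.
\]
Then $\Delta\Phi(|x|)\le-\tilde\beta(|x|)$ weakly on $\{|x|>R\}$. Since $n\ge3$, \eqref{LT} gives $0\le\Phi\le1/(2\lambda)$ on $[R,\infty)$ when $R$ is large.

Choose a smooth function $U$ with $\beta(|x|)\le U(x)\le\tilde\beta(|x|)$. Solve $-\Delta\phi_0=U$ with zero boundary values on a smooth exhaustion of $\{|x|>R\}$. By comparison, the solutions increase to a smooth solution $\phi_0$ with $0\le\phi_0\le\Phi(|x|)$. The function $\phi=1+2\lambda\phi_0$ takes values in $[1,2]$ and satisfies
\[
\Delta\phi=-2\lambda U\le-\lambda\Ric_-\phi.
\]
Cutting off $\phi_0$ near $\overline B(o,R)$ gives (B).

\end{document}
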